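\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]
\newcommand{\cl}{{\rm cl}}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title{Coupled sets in general matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of elements in a matroid is coupled if no circuit contains three of them. We prove that every vertically $5$-connected matroid with a coupled independent set of size four is a frame matroid. Geelen, Gerards, and Whittle proved this for representable matroids. When the dual of the non-Fano matroid is excluded, three elements and vertical $4$-connectivity suffice. We also refine their decomposition theorem. Over fields of characteristic two, this gives a complete characterization of coupled sets and a polynomial-time algorithm for the three-elements problem.
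\end{abstract}

\maketitle

\section{Introduction}

Following Geelen, Gerards, and Whittle~\cite{GGW}, we call a set of elements in a matroid {\em coupled} if no circuit contains three of its members. The basic examples come from biased graphs~\cite{Zaslavsky}. The circuits of the {\em frame matroid} of a biased graph are the balanced cycles, together with the thetas and handcuffs that contain no balanced cycle. So the unbalanced loops, which we call {\em joints}, form a coupled set. Likewise, in a {\em frame matrix}, where no column has more than two non-zero entries, the columns with a single non-zero entry form a coupled set. We show that, given enough connectivity, these are the only examples.

\begin{theorem}\label{frame}
Let $X$ be a coupled independent set in a matroid $M$. Suppose that either
\begin{itemize}
\item[(i)] $|X|\ge 4$ and $M$ is vertically $5$-connected, or
\item[(ii)] $|X|\ge 3$, and $M$ is vertically $4$-connected and has no $(F_7^-)^*$-minor.
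\end{itemize}
Then $M$ is the frame matroid of a biased graph in which each element of $X$ is a joint. Moreover, any matrix representing $M$ has the same row-space as a frame matrix in which each column indexed by $X$ has exactly one non-zero entry.
\end{theorem}

Case (i) for representable $M$ is Theorem~1.1 of~\cite{GGW}. Case (ii) for binary $M$ is a theorem of Seymour~\cite{triples}. Our proof uses neither result. Note that no matroid representable in characteristic two has an $(F_7^-)^*$-minor.

The main theorem of~\cite{GGW} needs no connectivity. It builds each representable matroid with a coupled independent set from a frame by gluing on ``patches'', each attached to at most three vertices. All that it says about a patch with three attachments is that those attachments are coupled. Our main result, Theorem~\ref{main}, describes these patches: each can be taken either to be glued along a modular triangle, or to contain $(F_7^-)^*$ in a specified position. In characteristic two only the first kind occurs, and we obtain the following.

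\begin{theorem}\label{algorithm}
Given a matrix over a field of characteristic two and a set $X$ of its columns, one can decide whether $X$ is coupled using polynomially many field operations.
\end{theorem}

\section{Motivation}

The {\em three-elements problem} asks whether three given elements of a matroid lie in a common circuit.

\subsection*{Earlier work}
Building on work of Chakravarti and Robertson~\cite{CR} on bonds in graphs, Seymour~\cite{triples} solved the problem for binary matroids and left the non-binary case open. Geelen, Gerards, and Whittle~\cite{GGW} show that it needs exponentially many queries to a rank oracle. For represented matroids they ask for a structural characterization and a polynomial-time algorithm. Theorems~\ref{main} and~\ref{algorithm} provide both in characteristic two.

\subsection*{The dual of the non-Fano}
The excluded minor in Theorem~\ref{frame}(ii) cannot be dropped. In characteristic other than two, add to $M(K_n)$, where $n\ge 5$, the three diagonal points of an $M(K_4)$-restriction. These points are coupled, but they are not joints of a frame; see~\cite[Section 2]{GGW}.

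There is a cographic construction too. Take a signed incidence matrix of a connected graph with distinct vertices $t_1,\dots,t_4$, and append the columns
$$a=t_1-t_2,\qquad b=t_3-t_4,\qquad c=t_1+t_2-t_3-t_4.$$
A hyperplane avoiding $c$ comes from a bipartition of the vertices. If it also avoided $a$ and $b$, then each side would contain one of $t_1,t_2$ and one of $t_3,t_4$, so the hyperplane would span $c$. Thus every hyperplane meets $\{a,b,c\}$, and this set is coupled in the dual. For the cycle $t_1t_3t_2t_4$, in characteristic other than two, the dual is $(F_7^-)^*$.

We do not classify the patches that contain this minor. So the three-elements problem remains open in characteristic other than two.

\subsection*{The method}
We find a cocircuit that behaves like the set of edges at a vertex, contract one of its elements, and apply induction. This follows Tutte's approach to graphic matroids~\cite{Tutte}. The step can fail only in the presence of certain small minors, akin to those of Asano, Nishizeki, and Seymour~\cite{ANS}. We show that these minors force separations, adapting an idea from Seymour's decomposition of regular matroids~\cite{regular}.

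\section{Matroid connectivity}

Our notation follows Oxley~\cite{Oxley}, and we write $A+e$ and $A-e$ for adding and removing an element. Let $\sqcap(A,B)=r(A)+r(B)-r(A\cup B)$ and $\lambda(A)=\sqcap(A,E(M)-A)$. For disjoint $A$ and $B$, let $\kappa(A,B)$ be the minimum of $\lambda(Z)$ over $A\subseteq Z\subseteq E(M)-B$. The function $\lambda$ is invariant under duality and does not increase in minors. It is submodular, so the sets attaining $\kappa(A,B)$ are closed under union and intersection. For $e\notin A$,
\begin{equation}\label{drop}
\lambda_{M/e}(A)=\lambda_M(A)-\sqcap_M(A,\{e\}).
\end{equation}

\begin{lemma}[{see \cite[Section 8.3]{Oxley}}]\label{exchange}
If $\lambda(A)\le 1$, and $C_1$ and $C_2$ are circuits that each meet both $A$ and its complement, then $(C_1\cap A)\cup(C_2-A)$ is a circuit.
\end{lemma}

A {\em strand} for a set $T$ is a circuit of $M/T$ that is independent in $M$. We find strands using matroid intersection.

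\begin{lemma}\label{link}
Let $A$ and $B$ be disjoint, and let $I\subseteq E(M)-(A\cup B)$ be a largest set that is independent in both $M/A$ and $M/B$. Then $\sqcap_{M/I}(A,B)\ge\kappa(A,B)$. If $\kappa(A,B)>\sqcap(A,B)$, then $I$ contains a strand for $A\cup B$.
\end{lemma}

\begin{proof}
Edmonds' intersection theorem~\cite{Edmonds} gives $|I|=r(M)-r(A)-r(B)+\kappa(A,B)$. The first statement follows since $r_{M/I}(A\cup B)\le r(M)-|I|$. The second follows since then $|I|>r(M/(A\cup B))$.
\end{proof}

A matroid is {\em vertically $k$-connected} if it has no partition $(A,B)$ into non-spanning sets with $\lambda(A)<k-1$. A one-sided version is better suited to induction. We call $X$ {\em $k$-anchored} if $\lambda(A)\ge k$ for each non-spanning set $A\supseteq X$. A set of rank at least $k$ in a vertically $(k+1)$-connected matroid is $k$-anchored. If $X$ is $k$-anchored and $B$ is a set of rank at least $k$ disjoint from $X$, then $\kappa(X,B)\ge k$.

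\section{Obstructions}

From now on each matroid comes with a coupled set $X$, whose elements we call {\em roots}. The roots that survive in a minor are coupled there.

Let $X_0$ be an independent set of roots, and let $e,f\notin\cl(X_0)$ be distinct elements with $\cl(X_0+e)=\cl(X_0+f)$. They {\em agree at} $x\in X_0$ if $\cl(X_0-x+e)=\cl(X_0-x+f)$. Agreement at $x$ is transitive. The unique circuit in $X_0+e+f$ consists of $e$, $f$, and the roots at which they disagree. So they disagree at no more than two roots.

An {\em obstruction} is one of the following matroids. Each has three roots $X_0=\{x_1,x_2,x_3\}$, and its other elements form its {\em body}. Throughout, $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item A {\em quad} is the dual of the Fano or non-Fano matroid, with the three diagonal points of a quadrangle as roots. We call it {\em even} or {\em odd} respectively. Equivalently, it has rank $4$, each root splits the four body elements into two agreeing pairs, and the three splittings are different.
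\item The {\em full prism} is $M^*(K_5)$, where $K_5$ has vertices $t_1,t_2,t_3,\alpha,\beta$ and edges $x_i=t_jt_k$, $p_i=\alpha t_i$, $q_i=\beta t_i$, and $z=\alpha\beta$.
\item The {\em prism} is obtained from the full prism by contracting $z$. It is the cycle matroid of the graph on $1,2,3,1',2',3'$ with edges $x_i=ii'$, $p_i=jk$, and $q_i=j'k'$.
\end{itemize}
A {\em rooted} obstruction of $M$ is a minor that is an obstruction and has its three roots in $X$. Each body element lies in a circuit with two roots, so the body is disjoint from $X$. In an odd quad, $\lambda(X_0)=3$ and the body is independent. The other obstructions are binary. In those, $\lambda(X_0)=2$, the set $X_0$ is closed in both the matroid and its dual, and the body has rank at least $3$.

\begin{lemma}\label{quad}
If a quad is a restriction of $M$, and $f$ is spanned by the quad but not by its three roots, then $f$ is parallel to, or equal to, an element of the body.
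\end{lemma}

\begin{proof}
The element $f$ agrees with each body element at some root. So we can cover the body by choosing one pair from each of the three splittings. Three such pairs cover the body only if they share an element, and $f$ then agrees with that element at all three roots.
\end{proof}

\section{Tripods}

A {\em path} is a circuit containing two roots. A {\em tripod} is a set $T$ such that $M|T$ is connected, has corank $2$, and has exactly three series classes $T_1,T_2,T_3$, each containing a root. These classes are the {\em legs}. The circuits in $T$ are the sets $T_i\cup T_j$, so $T_i$ contains exactly one root, $x_i$.

\begin{lemma}\label{tripod}
If $S$ is a strand for a path $P$ and $S$ contains a root, then $P\cup S$ is a tripod with $S$ as a leg.
\end{lemma}

\begin{proof}
The restriction to $P\cup S$ is connected and has corank $2$. So it has at least three series classes, one of which is $S$, and the complement of each is a circuit. Hence every class contains one of any three given roots in $P\cup S$.
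\end{proof}

A {\em chord} of $T$ is a non-loop element $g\in\cl(T)-T$. Let $U_i$ be the series class of $M|(T+g)$ containing $x_i$, and let $W_i=T_i-U_i$. We say that $g$ {\em splits} $T_i$ if $W_i\neq\emptyset$.

\begin{lemma}\label{chord}
Let $g$ be a chord of a tripod $T$.
\begin{itemize}
\item[(a)] If $g$ splits all three legs, then $g$ is in the body of a rooted quad.
\item[(b)] If $g$ splits only $T_i$ and $T_j$, then $(T+g)-W_j$ is a tripod with legs $U_i$, $U_j+g$, and $W_i\cup T_k$. Moreover, either $W_i\cup W_j+g$ is a circuit, or adding any one of $U_i,U_j,T_k$ to it gives a circuit.
\item[(c)] If $g$ splits neither $T_j$ nor $T_k$, then $g\in\cl(T_i)$. Moreover, either $U_i+g$ and $W_i\cup T_j+g$ are circuits, or $T+g$ contains a tripod through $g$ having $T_j$ and $T_k$ as legs.
\end{itemize}
\end{lemma}

In (b) we call $g$ a {\em cross-chord}, and we call it {\em balanced} if $W_i\cup W_j+g$ is a circuit. In the first outcome of (c), we call $g$ a {\em joint on} $T_i$.

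\begin{proof}
The dual $R$ of $M|(T+g)$ has rank $3$. The complements of its lines are the circuits in $T+g$, so each line contains one of $x_1,x_2,x_3$. The lines through the point $\{g\}$ are the three sets $T_i+g$, and each $U_i$ is a point.

If $W_i$ and $W_j$ are non-empty, then every line joining a point in $W_i$ to a point in $W_j$ contains $x_k$. It follows that $W_i$ and $W_j$ are single points, collinear with $U_k$. In (a), then, $g,W_1,W_2,W_3$ form a quadrangle with diagonal points $U_1,U_2,U_3$. In (b), the lines through $W_j$ are $T_j+g$, $W_j\cup U_i$, and $W_j\cup W_i\cup T_k$, which gives the tripod. The last statement of (b) records whether or not $U_i,U_j,T_k$ are collinear.

In (c), the line $L$ through the points $T_j$ and $T_k$ avoids $g$, so $g\in\cl(T_i)$. If some point in $W_i$ is not on $L$, then removing that point from $T+g$ leaves the required tripod. Otherwise $L=W_i\cup T_j\cup T_k$, since $g$ is not a loop. Then $U_i\cup T_k$ is also a line, and the complements of these two lines are the required circuits.
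\end{proof}

In a graph, the sets $U_1$ arising from different chords are initial segments of a leg, so they are nested. The next result shows what happens when they are not.

\begin{lemma}\label{nested}
Let $g$ and $g'$ be chords of a tripod $T$ that both split $T_1$. Suppose that $g'$ is a cross-chord, and that $g$ is a cross-chord or a joint on $T_1$. If there is no rooted quad or prism, then the sets $U_1$ and $U_1'$ determined by $g$ and $g'$ are nested.
\end{lemma}

\begin{proof}
Suppose that $p\in U_1-U_1'$ and $q\in U_1'-U_1$. We may assume that $g'$ splits $T_2$. Choose $h'\in W_2'$. If $g$ is a joint, let $h=h'$. Otherwise $g$ splits $T_j$ for some $j\in\{2,3\}$, and we choose $h\in W_j$, making the choices so that $h=h'$ if possible. Restrict to $T+g+g'$ and contract the non-roots of $T$ other than $p,q,h,h'$. No series class of $T+g$ or $T+g'$ disappears, so Lemma~\ref{chord} still describes the circuits.

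Suppose first that $h=h'$, so the rank is $4$. The sets $\{x_1,x_3,p,q\}$, $\{x_2,x_3,p,g'\}$, and $\{x_1,x_2,q,g'\}$ are circuits. So $p$ and $q$ agree only at $x_2$, while $g'$ agrees with $p$ only at $x_1$ and with $q$ only at $x_3$. If $g$ is a joint, then it agrees with $p$ exactly at $x_2$ and $x_3$. In that case $g$ and $g'$ agree nowhere, which is impossible. If $g$ is a cross-chord, then by symmetry it agrees with $q$ only at $x_1$ and with $p$ only at $x_3$. So $g$ and $g'$ agree exactly at $x_2$, and we have a quad.

Now suppose that $h\ne h'$, and let $\{j,m\}=\{2,3\}$. If $g'$ is not balanced, then, after contracting $h'$, both $\{x_1,x_j,p,g\}$ and $\{x_m,p,g'\}$ are circuits. Again $g$ and $g'$ agree nowhere. So $\{g',p,h'\}$ is a triangle and, by symmetry, so is $\{g,q,h\}$.

The union $F$ of these triangles is spanned by the independent set $\{p,q,h,h'\}$, which spans none of $x_1,x_2,x_3$. So $F$ is a hyperplane isomorphic to $U_{2,3}\oplus U_{2,3}$, and every circuit not in $F$ contains exactly two of $x_1,x_2,x_3$. Since $U_{2,3}\oplus U_{2,3}$ is modular, the circuits through two roots $x,y$ are determined by the least flat $F_{xy}\subseteq F$ with $x\in\cl(F_{xy}+y)$. If $j=3$, these three flats are $\{q,g'\}$, $\{g,p\}$, and $\{h,h'\}$. If $j=2$, two of them are $\{q,p\}$ and $\{h,h'\}$. The circuits $\{x_1,x_2,g,p,h'\}$ and $\{x_1,x_2,g',q,h\}$ show that the third is $\{g,g'\}$. In both cases they form a perfect matching between the two triangles, so we have the prism.
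\end{proof}

\section{Separating an obstruction}

We now show that the body of a rooted obstruction can be separated from all of the roots. We start with odd quads.

\begin{lemma}\label{odd}
If $K$ is the body of a rooted odd quad $N$ of $M$, then $\kappa_M(X,K)\le 3$.
\end{lemma}

\begin{proof}
Take a counterexample with $|E(M)|$ minimum, and let $X_0=\{a,b,c\}$ be the roots of $N$. Note that $\kappa(X_0,K)=3$. If $\kappa(X_0+d,K)=3$ for every root $d$, then taking unions gives $\kappa(X,K)=3$. So we may assume that $X=X_0+d$ and $r(X)=4$.

\begin{claim}
After relabelling the roots, there is a hyperplane $H$ avoiding $d$ such that $M|H$ has a rooted odd quad with body $K$.
\end{claim}

\begin{proof}[Proof of claim]
Write $N=(M/C)|(X_0\cup K)$ with $C$ independent. Let $C_1$ be a maximal subset of $C-d$ that is independent in $M/X$, and work in $M/C_1$. If $C=C_1$, then $d$ is not spanned by $E(N)$, since Lemma~\ref{quad} would put $d$ in a circuit with two other roots. The claim follows in this case.

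Otherwise $C-C_1$ is spanned by $X$, so it is a single element $z\notin\cl(X_0)$. As $X$ is coupled, we may assume that $z\in\cl(\{a,d\})$. Consider agreement with respect to $X$. At $b$ and at $c$ it coincides with agreement in $N$. Let $\{e_1,e_2\}$ and $\{e_3,e_4\}$ be the pairs of $K$ that agree at $a$ in $N$. Each of these pairs disagrees at $b$ and $c$, and so agrees at both $a$ and $d$. Also $e_1$ and $e_3$ disagree at $b$ or $c$, so they agree at some $x\in\{a,d\}$.

Hence $K$ lies in the rank-$4$ flat $F=\cl(X-x+e_1)$, which avoids $x$. Since $K$ has rank $4$ in $N$, we have $z\notin F$. So contracting $z$ does not change the restriction to $(X-x)\cup K$. If $x=d$, this restriction is $N$. If $x=a$, then contracting $z$ makes $a$ and $d$ parallel, so the restriction is $N$ with $d$ in place of $a$.
\end{proof}

Let $A$ be the largest set with $X_0\subseteq A\subseteq H-K$ and $\lambda_{M|H}(A)=3$. Consider $f\in E(M)-H-d$. The matroid $M_f=(M/f)|(H+d)$ extends $M|H$ by $d$ and has the same rank. By minimality, $\lambda_{M_f}(A'+d)\le 3$ for some $A'$ with $X_0\subseteq A'\subseteq H-K$. Since $\lambda_{M|H}(A')\ge 3$, equality holds, so $A'\subseteq A$ and $d\in\cl_{M_f}(A')$. Therefore $f\in\cl_M(A+d)$. As this holds for each such $f$, we have $\lambda_M(A\cup(E(M)-H))=3$, a contradiction.
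\end{proof}

For the binary obstructions we need a roundedness property.

\begin{lemma}\label{round}
Let $N$ be a binary obstruction with roots $X_0$, and let $X_0$ be coupled in a matroid $N^+$. Suppose that either $N^+\del f=N$ with $f\in\cl(E(N))-\cl(X_0)$, or $N^+/f=N$ with $f\in\cl^*(E(N))-\cl^*(X_0)$. Then $f$ is in the body of a rooted obstruction of $N^+$.
\end{lemma}

\begin{proof}
Suppose not. Then $f$ is neither parallel to, nor in series with, a body element.

\smallskip\noindent{\em Coextensions.}
Let $R$ be the dual of $N^+$, so every hyperplane of $R$ meets $X_0$. We first consider a rank-$3$ matroid with this property that consists of a non-loop $f$ and a copy of $M(K_4)$ with triangles $X_0$ and $\{x_k,q_i,q_j\}$. We claim that either $f$ is parallel to another element, or the matroid is $F_7$. Indeed, if $f$ were a new point on the line $\{x_k,q_i,q_j\}$, then the line through $f$ and $q_k$ would contain no root. So, if $f$ is a new point, the line through $f$ and $q_i$ contains $x_i$ for each $i$, which gives $F_7$.

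This settles the even quad, on deleting one body element from $R$. The full prism reduces to the prism on deleting $z$ from $R$. So let $N$ be the prism. Applying the claim in $R/p_i$, we see that $f$ is parallel there to an element of $X_0\cup\{q_1,q_2,q_3\}$. The same holds with the $p$'s and $q$'s exchanged.

Contracting $p_i$ does not affect the plane spanned by $X_0\cup\{q_1,q_2,q_3\}$, so $f$ is not in that plane. By symmetry, it is not in the plane spanned by $X_0\cup\{p_1,p_2,p_3\}$. Therefore $R$ has triangles $\{f,p_i,q_{\sigma(i)}\}$ for some permutation $\sigma$. Each set $\{p_i,p_j,q_{\sigma(i)},q_{\sigma(j)}\}$ is dependent, so $\sigma$ is the identity. A hyperplane of $R\del f$ now spans $f$ exactly when its bipartition has $\alpha$ and $\beta$ on the same side. Thus $N^+$ is a full prism, a contradiction.

\smallskip\noindent{\em Extensions.}
Lemma~\ref{quad} settles the even quad. By Lemma~\ref{chord}, we have the following in any minor of $N^+$.
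\begin{itemize}
\item[$(*)$] If $f\notin\cl(X_0)$ is a chord of a tripod whose legs all have size two, then $f$ is spanned by a leg.
\end{itemize}

Let $N$ be the prism. By symmetry, $f$ is in neither $\cl(X_0+p_1)=\cl(X_0+q_1)$ nor $\cl(X_0+p_2)=\cl(X_0+q_2)$. For a vertex $w$ of the prism graph, let $H_w$ be the hyperplane of $N^+$ spanned by the edges not incident with $w$. Let $S=\{w: f\notin H_w\}$.

In $N/p_1$ there is a tripod with legs $\{x_1,p_3\}$, $\{x_2,q_3\}$, and $\{x_3,q_2\}$. Each leg, together with $p_1$, avoids two of the vertices $1,2',3'$. So, by $(*)$, the set $S$ contains at most one of $1,2',3'$. Contracting $q_1$, $p_2$, or $q_2$ instead gives the same conclusion for $\{1',2,3\}$, $\{2,1',3'\}$, and $\{2',1,3\}$. It follows that $S$ is contained in the set of ends of a single edge $g$. Intersect the hyperplanes $H_w$ for the other four vertices, taking them in order of decreasing distance from $g$. The rank drops at every step, so the intersection has rank $1$. It contains both $f$ and $g$, a contradiction.

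Finally, let $N$ be the full prism. If $f\notin\cl(X_0+z)$, then we contract $z$ and use the previous case. Otherwise $f$ agrees with $z$ at some root $x_i$. In $N/\{p_j,q_k\}$, the set $X_0+z$ is still independent, and there is a tripod with legs $\{x_i,z\}$, $\{x_j,p_i\}$, and $\{x_k,q_i\}$. Neither $p_i$ nor $q_i$ agrees with $z$ at $x_i$, so the last two legs do not span $f$. By $(*)$, $f$ agrees with $z$ at $x_j$ and $x_k$ as well. So $f$ is parallel to $z$, a contradiction.
\end{proof}

\begin{lemma}\label{binary}
If $M$ has no rooted odd quad, and $K$ is the body of a rooted obstruction $N$ of $M$, then $\kappa_M(X,K)\le 2$.
\end{lemma}

\begin{proof}
Take a counterexample with $|E(M)|$ minimum and, subject to that, with $|K|$ maximum. Let $X_0$ be the roots of $N$, and write $N=M/C\del D$ with $C$ independent and $D$ coindependent. If $D\subseteq\cl(C\cup X_0)$ and $C\subseteq\cl^*(D\cup X_0)$, then computing the rank and corank of $E(M)-K$ gives $\lambda_M(K)=\lambda_N(K)=2$. So we can restore some $f\in C\cup D$ to obtain a matroid $N^+$ as in Lemma~\ref{round}. Let $N'$ be a rooted obstruction of $N^+$ whose body $K'$ contains $f$. It is binary, and by the choice of $K$ there is an element $g\in K-K'$.

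Let $M_f$ be the one of $M\del f$ and $M/f$ used to obtain $N$. Let $M_g$ be the one of $M\del g$ and $M/g$ used to obtain $N'$, and let $M_{fg}$ be the result of both operations. By minimality, there are sets $A_1,A_2\supseteq X$, disjoint from $K+f$ and $K'+g$ respectively, with $\lambda_{M_f}(A_1)\le 2$ and $\lambda_{M_g}(A_2)\le 2$.

By \eqref{drop} and its dual, removing $f$ from $N'$ in either way leaves $\lambda(X_0)=2$. So $\kappa_{M_{fg}}(X,K'-f)\ge 2$. Hence $A_1$, $A_2$, and $A=A_1\cap A_2$ all have connectivity exactly $2$ in $M_{fg}$.

Thus removing $g$ from $M_f$ does not lower $\lambda(A_1)$. By \eqref{drop} or its dual, it does not lower $\lambda(A)$ either, so $\lambda_{M_f}(A)=2$. Similarly, removing $f$ from $M_g$ does not lower $\lambda(A_2)$. If $f$ is contracted, this says that $f\notin\cl_{M_g}(A_2)$, so $f\notin\cl_M(A)$. If $f$ is deleted, then dually $f\notin\cl^*_M(A)$. In both cases $\lambda_M(A)=\lambda_{M_f}(A)=2$, a contradiction.
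\end{proof}

Lemmas~\ref{odd} and~\ref{binary} together give the following.

\begin{lemma}\label{none}
If $X$ is $4$-anchored, or if $X$ is $3$-anchored and $M$ has no rooted odd quad, then $M$ has no rooted obstruction.
\end{lemma}

\section{The star of a root}

In a frame matroid, contracting a joint turns the other edges at its vertex into joints. In this section we find a cocircuit with the corresponding property. Call a set {\em generated} if it is spanned by the roots and paths that it contains.

\begin{lemma}\label{hyperplane}
If $X$ is independent and $3$-anchored, and $a\in X$, then there is a generated hyperplane $H$ with $X-H=\{a\}$.
\end{lemma}

\begin{proof}
Let $X'=X-a$, and let $H$ be a maximal generated flat that contains $X'$ and avoids $a$. Suppose that $F=\cl(H+a)$ is not spanning, and let $B$ be a component of $M/F$. Then $\sqcap_M(B,F)=\lambda_M(B)\ge 3$. Let $M_1=(M/a)|(H\cup B)$. We have $M_1|H=M|H$ and $\sqcap_{M_1}(B,H)\ge 2$, and $M_1/H$ is connected.

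\begin{claim}
There is a path $P$ of $M_1$ such that $P-H$ is a circuit of $M_1/H$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose first that $\kappa_{M_1}(X',B)\ge 2$. By Lemma~\ref{link}, there is a set $I$, independent in $(M|H)/X'$, with $\sqcap_{M_1/I}(X',B)\ge 2$. This inequality persists when we extend $I$ to a basis of $(M|H)/X'$. Let $M_2=(M_1/I)|(X'\cup B)$. Then $M_2/X'=M_1/H$ is connected, so some component of $M_2$ contains $B$ and at least two roots. Let $b$ be one of these roots. Lemma~\ref{link}, applied to $\{b\}$ and $X'-b$, gives a strand $S$ for $X'$ such that the circuit in $X'\cup S$ contains $b$ and another root. Adding elements of $I$ to this circuit gives $P$.

Otherwise there is a set $A$ with $X'\subseteq A\subseteq H$ and $\lambda_{M_1}(A)\le 1$. Since $\sqcap_{M_1}(B,H)\ge 2$, the set $A$ does not span $H$. So some path $P_0\subseteq H$ is not contained in $A$. Take a strand $S\subseteq B$ for $H$ in $M_1$. Every non-loop component of $M|H$ contains a root, so there is a circuit $C\subseteq H\cup S$ of $M_1$ that contains $S$ and a root. By Lemma~\ref{exchange}, we can take $P=(P_0\cap A)\cup(C-A)$.
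\end{proof}

Since $X$ is coupled, $P+a$ is not a circuit of $M$, so $P$ is. With $S=P-H$, we get
$$r(H\cup S)\le r(H)+|S|-1<r(F)+|S|-1=r(F\cup S).$$
So $\cl(H\cup P)$ is a larger generated flat avoiding $a$, a contradiction.
\end{proof}

The next result is a version of Menger's theorem for two paths.

\begin{lemma}\label{fan}
Let $a$ be a root of a matroid $M$ that has no rooted quad. If $E(M)-a$ is generated and spanning, then $a$ is spanned either by a path that avoids $a$ or by at most one other root.
\end{lemma}

\begin{proof}
Take a counterexample with $|E(M)|$ minimum. The component containing $a$ contains a path $P$ avoiding $a$, since otherwise $a$ lies in a circuit of roots, which has size at most two. Apply Lemma~\ref{link} to $\{a\}$ and $P$, and add $a$ to the resulting strand. By Lemma~\ref{tripod}, this gives a tripod containing $a$. Choose such a tripod $T$, with roots $a,b,c$, so that the leg $T_a$ is as small as possible. The path $T_b\cup T_c$ does not span $a$, so $|T_a|\ge 2$.

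Suppose that $\kappa(T_a,T_b\cup T_c)\ge 2$. Lemma~\ref{link} gives a strand $S$ for $T$ that is independent in both $M/T_a$ and $M/(T_b\cup T_c)$. Contract all of $S$ except one element $g$. Then $g$ is a chord spanned by neither $T_a$ nor $T_b\cup T_c$. By Lemma~\ref{chord}, it is a cross-chord splitting $T_a$ and, say, $T_b$. So $M$ has a tripod with legs $U_a$, $U_b\cup S$, and $W_a\cup T_c$, contrary to the choice of $T$.

Hence there is a partition $(A,B)$ with $\lambda(A)=1$, $T_b\cup T_c\subseteq A$, and $T_a\subseteq B$. Let $M_1=(M/(T_b-b))|(B+b)$. This is the part on $B$ of the corresponding $2$-sum, with $b$ as its basepoint. A path $P$ of $M$ that meets $B$ has at most one root in $A$, since otherwise $(P\cap A)\cup T_a$ is a circuit with three roots. So either $P\subseteq B$, or $(P\cap B)+b$ is a path of $M_1$. It follows that $E(M_1)-a$ is generated and spanning in $M_1$.

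By minimality, the lemma holds for $M_1$. The root $b$ does not span $a$ in $M_1$, because $T_a+b$ is a circuit. So $a$ is spanned in $M_1$ by another root in $B$ or by a path avoiding $a$. Replacing $b$ by $T_b$ if necessary, we get the same conclusion in $M$.
\end{proof}

We now come to the key step.

\begin{lemma}\label{step}
Suppose that $M$ has no rooted quad or prism. Let $H$ be a flat with $X-H=\{a\}$, let $Y=(X\cup(E(M)-H))-a$, and let $e\in Y-H$. If $Y-e$ is coupled in $M/a\del e$, and $e\in\cl(P+a)$ for some path $P\subseteq H$, then $Y$ is coupled in $M/a$.
\end{lemma}

\begin{proof}
Take a counterexample with $|E(M)|$ minimum. Let $M'=M/a$, with closure operator $\cl'$, and note that $M'|H=M|H$. Let $C$ be a circuit of $M'$ with at least three elements in $Y$, so $e\in C$. Let $b$ and $c$ be the roots of $P$.

\begin{claim}\label{disjoint}
For any choice of the path $P$, we have $C\cap P\subseteq\{b,c\}$ and $\cl'(C)=\cl'(P)$.
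\end{claim}

\begin{proof}[Proof of claim]
Consider a non-root $h\in H$. If $h$ is in $C\cap P$, in $C-\cl'(P)$, or in $P-\cl'(C)$, then $M/h$ is a smaller counterexample. This proves the first statement, and shows that $C-\cl'(P)\subseteq Y-e$. If $C-\cl'(P)$ is non-empty, then it contains a strand $S$ for $P$ in $M'$ with $|S|\ge 2$. Some circuit in $P\cup S$ contains $S+b$, although $Y-e$ is coupled. So $C\subseteq\cl'(P)$.

By Lemma~\ref{tripod}, $T=P+a+e$ is a tripod of $M$ with legs $T_a=\{a,e\}$, $T_b$, and $T_c$. Both $T_b+e$ and $T_c+e$ are circuits of $M'$. Since $\cl'(C)$ contains $e$ and the non-roots of $P$, it also contains $b$ and $c$.
\end{proof}

Each $g\in C-\{b,c,e\}$ is a chord of $T$ in $M$, and we apply Lemma~\ref{chord}. If $g\notin H$, then $g\notin\cl(P)$. Also $g\notin\cl(T_a)$, as $g$ is not parallel to $e$ in $M'$. So $g$ is a cross-chord that splits $T_a$ and one other leg.

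If $g\in H$, then $g$ does not split $T_a$. No tripod in $T+g$ through $g$ has $T_a$ as a leg, since its other legs would form a path contradicting~\ref{disjoint}. So $g$ is a joint on $T_b$ or $T_c$, or is a cross-chord splitting these two legs. In the last case $g$ is not a root.

\begin{claim}
The sets $U_b$ determined by these chords form a chain, and so do the sets $U_c$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{nested} and symmetry, we need only consider joints $g,g'\in H$ on $T_b$. Suppose that their sets $U$ and $U'$ are not nested. The dual of $M|(P+g+g')$ has rank $3$, and its lines include $U+g'$, $(P-U)+g'$, $U'+g$, and $(P-U')+g$. So $U-U'$ and $U'-U$ are points, and their union is a line. The complement of this line is a circuit of $M|H$ containing $b$, $g$, and $T_c$. It is a path that spans $e$ in $M'$, contrary to~\ref{disjoint}.
\end{proof}

So we can order $P$ as $b=p_0,p_1,\dots,p_n=c$ in such a way that $T_b$ and all the sets $U_b$ are initial segments, and all the sets $U_c$ are final segments. For $1\le i\le n$, let $H_i=\cl'(P-\{p_{i-1},p_i\})$.

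If $g\in\cl'(I)\cap\cl'(P-I)$ for some proper non-empty initial segment $I$, then $g$ lies outside at most one of $H_1,\dots,H_n$. By Lemma~\ref{chord}, this applies to $b$, $c$, $e$, the joints, and the cross-chords outside $H$. In particular, it applies to every element of $C\cap Y$. Each remaining element of $C$ is a cross-chord spanned by each of $U_b\cup U_c$, $P-U_b$, and $P-U_c$. So it lies outside at most two of $H_1,\dots,H_n$.

By~\ref{disjoint}, $C$ is a spanning circuit of the rank-$n$ flat $\cl'(P)$. So $|C|=n+1$, and $C$ has at least two elements outside each $H_i$. Counting gives $2n\le 2(n+1)-3$, a contradiction.
\end{proof}

\begin{lemma}\label{star}
Suppose that $M$ has no rooted obstruction, and that $H$ is a generated hyperplane with $X-H=\{a\}$. Then $Y=(X\cup(E(M)-H))-a$ is coupled in $M/a$.
\end{lemma}

\begin{proof}
Otherwise, choose a circuit $C$ of $M/a$ with at least three elements in $Y$ and with $|C-H|$ minimum. There is an element $e\in C-H$. Apply Lemma~\ref{fan} to $(M/e)|(H+a)$. It shows that, in $M/a$, the element $e$ is parallel to a root or is spanned by a path in $H$. In the first case, replacing $e$ by that root contradicts the choice of $C$. In the second, $M|(H\cup C+a)$ contradicts Lemma~\ref{step}.
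\end{proof}

\section{Building the frame}

In this section an edge of a graph may have two ends, one end, or no ends, and $V(F)$ denotes the set of ends of the edges in $F$. The conditions below are close to those defining the frameworks of~\cite{quasi}.

\begin{theorem}\label{graph}
Let $X$ be a coupled independent set in a matroid $M$. Suppose that $X$ is $4$-anchored, or that $X$ is $3$-anchored and $M$ has no $(F_7^-)^*$-minor. Then there is a graph $G$ with $r(M)$ vertices and with edge-set $E(M)$ such that
\begin{itemize}
\item[(a)] the edges at each vertex form a cocircuit,
\item[(b)] $r(F)\le|V(F)|$ for each set $F$,
\item[(c)] $\sqcap(F_1,F_2)=0$ whenever $V(F_1)\cap V(F_2)=\emptyset$, and
\item[(d)] each root has exactly one end.
\end{itemize}
In any representation of $M$, the vectors of the row-space supported on the cocircuits in (a), one for each vertex, form a basis of the row-space.
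\end{theorem}

\begin{proof}
We use induction on $r(M)$, the case $r(M)=0$ being trivial. As $X$ is anchored, it has an element $a$. By Lemmas~\ref{none}, \ref{hyperplane}, and~\ref{star}, there is a hyperplane $H$ with $X-H=\{a\}$ such that $Y=(X\cup(E(M)-H))-a$ is coupled in $M/a$. Let $Y_0$ be a maximal independent subset of $Y$ in $M/a$. Every other element of $Y$ is a loop or is parallel to an element of $Y_0$.

If $X$ is $k$-anchored in $M$, then $Y_0$ is $k$-anchored in $M/a$. To see this, it suffices to consider a proper flat of $M/a$ containing $Y_0$. Its complement $B$ lies in $H$, so \eqref{drop} gives $\lambda_{M/a}(B)=\lambda_M(B)\ge k$.

Let $G'$ be the graph given by induction for $M/a$ and $Y_0$. By (a) and (d), each element of $Y$ has at most one end in $G'$, and each element of $X-a$ has exactly one. Construct $G$ by adding the edge $a$ and a new vertex incident with exactly the elements of $E(M)-H$.

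Conditions (a) and (d) are clear. For (b), note that $r_M(F)\le r_{M/a}(F-a)+1$, and that $r_M(F)=r_{M/a}(F)$ when $F\subseteq H$. For (c), we may assume that $F_2\subseteq H$, and then
$$\sqcap_M(F_1,F_2)\le\sqcap_M(F_1+a,F_2)=\sqcap_{M/a}(F_1-a,F_2)=0.$$
The last statement follows by induction, since only the new cocircuit contains $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frame}]
Let $G$ be the graph given by Theorem~\ref{graph}. Its edges with no ends are the loops of $M$. Regard the edges with one end as loops of $G$, and call a cycle balanced if it is a circuit of $M$. By (a), loops of $G$ are unbalanced.

Consider a circuit $C$ with $|C|\ge 2$. It is connected by (c), it has at most $|V(C)|+1$ edges by (b), and by (a) no vertex meets exactly one of its edges. So $C$ is a cycle, a theta, or a handcuff. Conversely, thetas and handcuffs are dependent by (b), so those with no balanced cycle are circuits. By circuit elimination, no theta contains exactly two balanced cycles. Thus $M$ is the frame matroid of this biased graph, and the roots are joints. The basis of the row-space in Theorem~\ref{graph} gives the frame matrix.
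\end{proof}

\section{The main theorem}

We now work in the setting of~\cite{GGW}. Let $M$ be a finite restriction of a projective space $Q$ of finite rank, with loops and parallel elements allowed. We add points of $Q$ to $M$ as needed, and write $\spn{A}$ for the span of $A$ in $Q$.

A {\em bridge} of a set $A$ is a component $B$ of $M/A$, and its {\em order} is $\sqcap(A,B)$. A strand $S$ for $A$ has a {\em base-point} $\spn{S}\cap\spn{A}$. The {\em torso} of $B$ is the set of base-points of the strands in $B$. It spans $\spn{A}\cap\spn{B}$, as one sees by contracting a basis of $B$ in $M/A$. If $V$ is independent, the {\em attachments} of a bridge of $V$ form the least subset of $V$ that spans its torso.

We use two elementary facts, and the main theorem, from~\cite{GGW}. They appear there in Section~9, as Lemma~8.2, and as Theorem~15.1.
\begin{itemize}
\item[(P1)] An independent set $V$ is coupled if and only if each point in the torso of each bridge of $V$ is spanned by at most two elements of $V$.
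\item[(P2)] Replacing a bridge of $A$ of order at most $2$ by its torso does not affect whether a subset of $A$ is coupled.
\item[(P3)] Each coupled independent set is contained in a coupled independent set whose bridges all have at most three attachments.
\end{itemize}

A subset of the torso of $B$ is {\em realizable} if there is a set $I\subseteq B$, independent in $M/A$, whose contraction makes each of its points parallel to an element of $B$. Single points are realizable. The next result is close to Lemmas~9.1 and~11.2 of~\cite{GGW}.

\begin{lemma}\label{torso}
Let $B$ be a bridge of order $2$ with torso $T$. Then $|T|\ge 3$, and each point of $T$ is in a realizable pair. If $|T|=3$, then every pair in $T$ is realizable.
\end{lemma}

\begin{proof}
Let $t_1,t_2\in T$ be distinct. Applying Lemma~\ref{link} to $\{t_1\}$ and $\{t_2\}$ in the connected matroid on $B+t_1+t_2$ gives a strand with a third base-point $t_3$. Let $S$ be a strand with base-point $t_1$, and let $s\in S$. Extending $S-s$ to a basis of $B$ in $M/A$, and contracting that basis, realizes a pair containing $t_1$.

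Suppose that $|T|=3$. Apply Lemma~\ref{link} to $S$ and $\{t_3\}$ in $B+t_3$, obtaining a strand $S'$ for $S+t_3$. The set $S\cup S'$ is independent in $M$ and has corank $2$ in $M/A$. So the strands for $A$ in $S\cup S'$ have distinct base-points, and any two of these points form a realizable pair. If there are only two such strands, then they are $S$ and $S'$, and the base-point of $S'$ is not $t_3$. In every case $t_2$ occurs, so $\{t_1,t_2\}$ is realizable.
\end{proof}

\begin{lemma}\label{vertex}
Let $X$ be independent, and suppose that $E(M)-\cl(X)$ is a single bridge of $X$, of order at least $3$. If $M$ has no rooted odd quad, then there is a point $v\in\spn{E(M)}-\spn{X}$ such that $X+v$ is coupled in $M+v$.
\end{lemma}

\begin{proof}
We use induction on $r(M)$. Suppose first that $X$ is not $3$-anchored. Then some proper flat containing $X$ has a bridge $B$ of order at most $2$. Let $T$ be its torso, let $L=\spn{T}$, and let $M_1$ be obtained by replacing $B$ with $T$. By (P2), it suffices to check that $M_1$ satisfies the hypotheses.

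The set $B$ is a proper subset of the bridge $E(M)-\cl(X)$, so $L\not\subseteq\spn{X}$. By Lemma~\ref{torso}, the points of $T$ outside $\spn{X}$ span $L$ and lie in one component of $M_1/X$. It follows that the elements of $M_1$ outside $\spn{X}$ form a single bridge, of the same order as before.

Suppose that $M_1$ has a rooted odd quad with body $K$, obtained by contracting an independent set $C$. The set $C\cup K$ is independent, so it contains at most two points of $T$. If those points form a realizable set, then $M$ also has a rooted odd quad. So we may assume that there are two. If one is in $C$, then the other can be replaced by any other point of $T$, and Lemma~\ref{torso} provides a realizable pair. If both are in $K$, then Lemma~\ref{quad} gives $|T|\le 3$, and the pair is again realizable. Hence $M_1$ has no rooted odd quad.

We may now assume that $X$ is $3$-anchored. For each root $a$, let $H_a$ be the hyperplane given by Lemma~\ref{hyperplane}. The intersection of the subspaces $\spn{H_a}$ contains no point of $\spn{X}$. So some $e\notin\cl(X)$ lies outside some $H_a$.

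For each element $f\notin H_a\cup\cl(\{a\})$, take the point where the line through $a$ and $f$ meets $\spn{H_a}$. Let $V$ consist of $X$ and these points. Up to loops and parallel elements, the restriction of $Q$ to $H_a\cup(V-a)$ is $M/a$. By Lemmas~\ref{none} and~\ref{star}, the set $V-a$ is coupled in this restriction. In particular, $V$ is independent. Each element outside $H_a$ is spanned by two elements of $V$, and all other strands for $V$ lie in $H_a$. So $V$ is coupled by (P1), and we take $v$ to be the point arising from $e$.
\end{proof}

Our main result strengthens (P3).

\begin{theorem}\label{main}
Let $M$ be a finite restriction of a projective space $Q$, and let $X$ be a coupled independent set. Then there is a coupled independent set $V\supseteq X$ in $Q$ such that, for each bridge $B$ of $V$ with attachments $Z$, one of the following holds:
\begin{itemize}
\item[(a)] $|Z|\le 2$;
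\item[(b)] $|Z|=3$, and the torso of $B$ consists of three collinear points, one on each side of the triangle with corners $Z$;
\item[(c)] $|Z|=3$, and $B\cup Z$ has an odd quad rooted at $Z$.
\end{itemize}
If $Q$ is defined over a field of characteristic two, then an independent set is coupled if and only if it extends to an independent set whose bridges all satisfy (a) or (b).
\end{theorem}

\begin{proof}
Let $V$ be a maximal coupled independent set of $Q$ containing $X$, and let $B$ be a bridge of $V$ with at least three attachments. By (P1), its order is at least $2$.

Suppose that the order is $2$. The torso consists of at least three collinear points, each spanned by at most two elements of $V$. If two of these points had disjoint supports in $V$, then a third would have all of $Z$ as its support. So $|Z|=3$. The line of the torso is not a side of the triangle, so it meets each side once, and (b) holds.

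Suppose that the order is at least $3$. If $B\cup Z$ has no rooted odd quad, then Lemma~\ref{vertex} gives a point $v\in\spn{B\cup Z}-\spn{Z}$ such that $Z+v$ is coupled in $B\cup Z+v$. Adding $v$ to $V$ does not change the other bridges or their torsos. So $V+v$ is coupled by (P1), a contradiction. Thus $B\cup Z$ has a rooted odd quad. By (P3) and the maximality of $V$, we have $|Z|=3$.

In characteristic two there are no odd quads, so (P3) is not needed. The converse in the last statement follows from (P1).
\end{proof}

The bridges in (b) are well understood. Seymour's theorem on $U_{2,4}$-minors~\cite{nonbinary} implies that a $3$-connected matroid is binary if it has a triangle $T$ such that every strand for $T$ spans an element of $T$; see~\cite[Theorem 6.3]{GGW}. So such a bridge, together with its torso, is obtained from a binary matroid by $2$-sums.

\section{The algorithm}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
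Simplify the matroid, keeping a root from each parallel class that contains one. We may assume that $X$ is independent, since otherwise it is not coupled.

\smallskip\noindent{\em Reducing to the anchored case.}
Find the least $k\le 2$, if there is one, such that some non-spanning set $A\supseteq X$ has $\lambda(A)=k$. To do this, compute $\kappa(X,J)$ by matroid intersection for each independent set $J$ of size $k+1$ that is disjoint from $X$. Take a bridge $B$ of $\cl(A)$, which has order $k$. If $k\le 1$, replace $B$ by its torso.

If $k=2$, the proof of Lemma~\ref{torso} finds three points of the torso, on a line $L$. By the choice of $k$, these points together with $B$ form a matroid $N$ whose simplification is $3$-connected. By the remark after Theorem~\ref{main}, the torso has exactly three points if and only if $N$ is binary. Binary matroids are uniquely representable~\cite[Chapter 6]{Oxley}, which gives the following test. Take a standard representation of $N$, and scale the entries on a spanning forest of its support graph to be $1$. Then $N$ is binary if and only if all non-zero entries equal $1$.

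If $N$ is binary, replace $B$ by the three points. Otherwise the torso has at least four points, and we replace $B$ by any four points of $L$. The test supplies a scalar other than $0$ and $1$ with which to construct them.

This replacement is valid by (P2) and the following observation. Let $T$ and $T'$ be sets of at least four points of $L$. Suppose that, after replacing $B$ by $T$, some circuit $C$ meets $T$ and contains three roots. If $C-T$ spans $L$, then removing one of the three roots from $C-T$ leaves a set that spans at most one point of $L$. So some point of $T'$ lies in a circuit with all three roots. If $C-T$ does not span $L$, then it spans a single point of $L$, and one or two points of $T'$ complete it to a circuit.

Each replacement lowers the rank and adds at most four columns. So, after at most $r(M)$ replacements, $X$ is $3$-anchored.

\smallskip\noindent{\em The anchored case.}
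Follow the induction in Theorem~\ref{graph}. The proof of Lemma~\ref{hyperplane} constructs $H$ in polynomial time, if we store the paths found along the way. It uses only rank computations, matroid intersection, and finding a circuit through two given elements. It needs the roots to be coupled only to conclude that $P$ is a circuit of $M$, and we stop if that conclusion fails. We also stop if some element of $Y-Y_0$ is neither a loop nor parallel to an element of $Y_0$.

If $X$ is coupled, then the proof of Theorem~\ref{graph} shows that we never stop. If we never stop, then we obtain a frame matrix in which each root has a single non-zero entry, so $X$ is coupled.
\end{proof}

\end{document}
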